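# Optimal algorithms for discrepancy and low-crossing paths under a dual shatter bound

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider a set system with $n$ points, $m$ ranges and dual shatter function $O(k^d)$, where $d>1$. Csikós and Mustafa compute a coloring of discrepancy $O(\sqrt{n^{1-1/d}\log m})$ with $\tilde O(n^{2+1/d}+mn^{1/d})$ membership queries. We achieve the same discrepancy in expected time $O(n^{1+1/d}+mn^{1/d}\log n)$. For $m\ge n^{1/d}$ we prove that this is optimal up to a constant factor, including the logarithm. More generally, we determine the trade-off between running time and discrepancy, and between running time and the crossing number of a spanning path. When the input is given by incidence lists, our algorithm runs in expected linear time.

## 1. Introduction

Let $X$ be a set of $n$ points and let $\mathcal S$ be a family of $m\ge2$ subsets of $X$, called *ranges*. Repeated ranges are allowed. For $Y\subseteq X$ and $R\subseteq\mathcal S$, let $Y/R$ be the partition of $Y$ into *cells*: two points share a cell if they lie in the same ranges of $R$. We assume the dual shatter bound

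$$|X/R|\le c|R|^d\qquad\text{for every nonempty }R\subseteq\mathcal S. \tag{H}$$

Here $c\ge1$ and $d>1$ are real constants known to the algorithm. Implicit constants may depend on $c$ and $d$.

The *discrepancy* of a coloring $\chi:X\to\{-1,1\}$ is $\max_{S\in\mathcal S}|\chi(S)|$, where $\chi(S)=\sum_{x\in S}\chi(x)$. A range *crosses* an edge $\{x,y\}$ if it contains exactly one endpoint. For an edge set $M$, let $\operatorname{cr}(M,S)$ be the number of edges crossed by $S$. For $\mathcal F\subseteq\mathcal S$, put $\kappa_{\mathcal F}(M)=\max_{S\in\mathcal F}\operatorname{cr}(M,S)$. The *crossing number* of $M$ is $\kappa_{\mathcal S}(M)$.

Under (H) there is a spanning path with crossing number $O(n^{1-1/d})$ [Wel88, CW89, Hau95]. It yields a coloring of discrepancy $O(\sqrt{n^{1-1/d}\log m})$ [MWW93]. This discrepancy bound is tight for integer $d\ge2$ [Mat97, ARS99]. We study how quickly these objects can be found.

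### Previous results

In the *oracle model*, one can test "$x\in S$?" in constant time. The table lists the best previous bounds known to us, together with ours. In each row the discrepancy guarantee is $O(\sqrt{\kappa\log m})$, where $\kappa$ is the listed crossing number. Additive polylogarithmic terms are omitted, and $\alpha\in(0,1]$ is fixed.

| Source | Crossing number | Time or queries |
|---|---|---|
| [CW89, MWW93] | $O(n^{1-1/d})$ | $O(mn^3)$ |
| [CM21] | $O(n^{1-1/d})$ | $\tilde O(n^{2+2/d}+mn^{2/d})$ |
| [CM22], main theorem | $O(n^{1-1/d})$ | $\tilde O(n^{2+1/d}+mn^{1/d})$ |
| [CM26] | $O(n^{1-1/d}\log(mn))$ | $\tilde O(n^2+mn)$ |
| **This paper** | $O(n^{1-1/d})$ | $O(n^{1+1/d}+mn^{1/d}\log n)$ |
| [CM22]; see also [CM24] | $O(n^{1-\alpha/d})$ | $\tilde O(n^{1+\alpha+\alpha/d}+mn^{\alpha/d})$ |
| **This paper** | $O(n^{1-\alpha/d})$ | $O(n^{1+\alpha/d}+mn^{\alpha/d}\log n)$ |

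For input given by incidence lists, Dreier and Kuske [DK26] obtain near-linear time when both the primal and the dual shatter function are $O(k^d)$. Their crossing number is optimal for $d=1$, a case we do not treat. For $d>1$ it is $O(n^{1-1/d^2}\log^2n)$. The fast sampling algorithms of [DKP24, CCG+25] bound the average number of crossings over the ranges, rather than the maximum.

### New results

**Theorem 1 (oracle algorithm).** Assume (H), and let $2\le r\le n^{1/d}$. In the oracle model, in expected time
$$O\big(r(n+m\log r)\big),$$
one can compute a spanning path with expected crossing number $O(n/r)$ and a coloring with expected discrepancy
$$O\Big(\sqrt{(n/r)\log\min\{r,m\}}\Big).$$
In particular, expected discrepancy $O(\sqrt{n^{1-1/d}\log m})$ is achievable in expected time $O(n^{1+1/d}+mn^{1/d}\log n)$.

Alternate edges of the path give a perfect matching with the same crossing bound. As usual, one point stays unmatched if $n$ is odd.

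**Theorem 2 (lower bound).** For every $A>0$ and $d>1$ there are $\beta>0$ and $r_1$ with the following property. Let $r_1\le r\le\min\{m,n^{1/d}\}$. Suppose that, on every system of $m$ pairwise disjoint (possibly empty) ranges on $n$ points, a randomized algorithm outputs a coloring with expected discrepancy at most $A\sqrt{(n/r)\ln r}$. Then on some such system its expected number of queries is at least
$$\beta\, r(n+m\ln r).$$
The same holds for algorithms that output a perfect matching or a spanning path with expected crossing number at most $An/r$.

Disjoint ranges satisfy (H) with $c=2$. So for $c\ge2$, Theorem 1 is optimal up to a constant factor throughout this range of parameters. A remark in Section 5 shows that repeated ranges are not essential to the lower bound.

**Theorem 3 (linear time).** Assume (H), and suppose the system is given by incidence lists. In expected time $O(n+m+\sum_{S\in\mathcal S}|S|)$ one can compute a spanning path with expected crossing number $O(n^{1-1/d})$ and a coloring with expected discrepancy $O(\sqrt{n^{1-1/d}\log m})$.

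For $m=O(n)$, Theorem 1 improves the main theorem of [CM22] by a factor of order at least $n$. It improves [CM26] in both time and quality. For $m\ge n^2$ the gain in queries over [CM22] is at most polylogarithmic, and Theorem 2 shows that no more is possible. We have not optimized the constants, and ours are larger than those of [CM22].

### Method and credit

We use Welzl's weight doubling with sampled updates, as in [CM21, CM22]. We pair points that lie in a common cell of randomly chosen ranges. This idea appears in [DKP24, CCG+25], and in [CM26] it is combined with weights and a logarithmic potential. Lemma 4 adapts Haussler's proof of the packing lemma [Hau95]. Replacing ranges by representatives with the same trace on a sample is standard and is also used in [DK26].

The new step is to apply each sample of ranges to a single small block of points. This makes a full pass of the reweighting method cheap. Such a pass may match very few points, because the samples may split the blocks into singletons. In that case one of its samples greatly decreases an entropy potential, and we use that sample to form better blocks. This can happen only a constant number of times. The underlying inequality, Lemma 6, resembles the entropy bound for interval coding [Eli87].

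## 2. Preliminaries

We use a word RAM with words of $\Theta(\log(mn))$ bits and access to random words.

Let $D=\max(\{1\}\cup\{k\in\mathbb N:2^k\le ck^d\})$. By (H), the dual VC-dimension is at most $D$. The primal VC-dimension is then at most $V=2^{D+1}$ [Ass83]. We use the following standard facts.

**(F1)** (Sauer–Shelah.) The ranges have at most $(s+1)^V$ distinct traces on any $s$ points. Consequently, the symmetric differences $S\triangle S'$ of ranges form a family of bounded VC-dimension.

**(F2)** [HLW94] A set $A\subseteq\{0,1\}^\ell$ of VC-dimension at most $D$ spans at most $D|A|$ edges of the hypercube.

**(F3)** [HW87, BEHW89] Consider a family of bounded VC-dimension on a set $Z$, and let $r\ge2$. A sample of $O(r\log r)$ independent uniform points meets every member of size greater than $|Z|/r$ with probability at least $1-1/r$.

**(F4)** [Hau95] For $0<\delta\le n$, there are $O((n/\delta)^V)$ ranges such that every range differs from one of them in at most $\delta$ points.

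**(F5)** (Dudley's inequality; see [Ver18, Chapter 8].) Let $A$ be a finite set of vectors of Euclidean norm at most $a$. Let $\mathcal N(u)$ be the least number of balls of radius $u$ that cover $A$. If $\xi$ has independent uniform $\pm1$ coordinates, then
$$\mathbb E\max_{v\in A}|\langle\xi,v\rangle|=O\Big(\int_0^a\sqrt{\ln(2\mathcal N(u))}\,du\Big).$$

## 3. Finding a large matching with few crossings

### 3.1 Pairing inside random cells

**Lemma 4.** Fix $Y\subseteq X$, a probability distribution $\mu$ on $\mathcal F\subseteq\mathcal S$, and $k>0$. Let $R$ contain each $S\in\mathcal F$ independently with probability $q_S=\min\{1,k\mu(S)\}$. Let $M$ be any matching, possibly depending on $R$, each of whose edges lies inside a cell of $Y/R$. Then
$$\mathbb E\sum_{S\in\mathcal F}\mu(S)\operatorname{cr}(M,S)\le \frac{D|Y|}{k}.$$

*Proof.* Put
$$a_S=\sum_{C\in Y/(R\setminus\{S\})}\min\{|C\cap S|,\,|C\setminus S|\}.$$
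First fix $R$. For $v\in\{0,1\}^R$, let $h(v)$ be the number of points of $Y$ with membership vector $v$. Each set $A_\ell=\{v:h(v)\ge\ell\}$ with $\ell\ge1$ has VC-dimension at most $D$. Writing $e(A_\ell)$ for the number of cube edges it spans, (F2) gives
$$\sum_{S\in R}a_S=\sum_{\text{cube edges }uv}\min\{h(u),h(v)\}=\sum_{\ell\ge1}e(A_\ell)\le D\sum_{\ell\ge1}|A_\ell|=D|Y|.$$
The variable $a_S$ is independent of the event $S\in R$. Taking expectations therefore gives $\sum_S q_S\,\mathbb Ea_S\le D|Y|$.

Since $M$ is a matching inside cells, $\operatorname{cr}(M,S)\le a_S$. If $q_S=1$, then $\operatorname{cr}(M,S)=0$. Hence $k\mu(S)\operatorname{cr}(M,S)\le q_Sa_S$ for every $S$, and the lemma follows. ∎

### 3.2 A sweep

Fix positive integers $k$, $T$ and $B$, with $B\ge2$. Fix a family $\mathcal F\subseteq\mathcal S$ of size $f\ge1$, and an **ordered** set $U\subseteq X$ of $N=2TB$ points. Cut $U$ into $2T$ consecutive *blocks* of size $B$.

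> **Sweep.** Give each $S\in\mathcal F$ weight $w(S)=1$, and let $W$ denote the current total weight. Choose $\tau\in\{1,\dots,T\}$ uniformly. For $t=1,\dots,T$:
>
> 1. Form $R_t$ by including each $S\in\mathcal F$ independently with probability $\min\{1,kw(S)/W\}$.
> 2. Independently, choose a uniformly random block $Y_t$ among those not yet used.
> 3. In each cell of $Y_t/R_t$, pair the points consecutively in the given order, leaving at most one unmatched. Call the resulting matching $M_t$.
> 4. Choose a uniformly random point of $Y_t$. If it belongs to an edge of $M_t$, double the weight of every range crossing that edge.
>
> Return $M=M_1\cup\dots\cup M_T$ and $R_\tau$.

The blocks are disjoint and half of them are used, so $M$ is a matching with $|M|\le N/4$. For $R\subseteq\mathcal F$, define
$$\Gamma(R)=\sum_{\text{all blocks }Y}|Y/R|.$$

**Lemma 5.** Let $W_t$ be the total weight after round $t$. For every order of $U$:

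1. $\mathbb EW_T\le fe^{2DT/k}$;
2. $\mathbb E\,\kappa_{\mathcal F}(M)\le 2B\ln f+DN/k$;
3. $\mathbb E[2|M|]\ge N/2-\mathbb E\,\Gamma(R_\tau)$, and $\mathbb E|R_\tau|\le k$.

*Proof.* Conditioned on everything before step 4 of round $t$, the weight of $S$ doubles with probability $2\operatorname{cr}(M_t,S)/B$.

(1) Condition on the earlier rounds and on $Y_t$, and apply Lemma 4 with $\mu=w/W$. The conditional expectation of $W_t$ is at most $(1+2D/k)W_{t-1}$. Since $W_0=f$, the claim follows.

(2) Let $w_t$ denote the weights after round $t$, and define
$$L_t(S)=\frac{\exp\big(\operatorname{cr}(M_1\cup\dots\cup M_t,S)/B\big)}{w_t(S)}.$$
Conditioned on everything before step 4 of round $t$, the expectation of $w_{t-1}(S)/w_t(S)$ is
$$1-\operatorname{cr}(M_t,S)/B\le e^{-\operatorname{cr}(M_t,S)/B}.$$
Thus $L_t(S)$ is a supermartingale, and $\mathbb E\sum_SL_T(S)\le f$. Moreover,
$$e^{\kappa_{\mathcal F}(M)/B}=\max_S w_T(S)L_T(S)\le W_T\sum_SL_T(S).$$
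Take logarithms and use Jensen's inequality and part (1). This gives $\mathbb E\kappa_{\mathcal F}(M)\le B(2\ln f+2DT/k)$, which is the claimed bound.

(3) We have $2|M_t|\ge B-|Y_t/R_t|$. Conditioned on the earlier rounds and on $R_t$, the block $Y_t$ is uniform among at least $T$ blocks. Hence $\mathbb E|Y_t/R_t|\le\mathbb E\,\Gamma(R_t)/T$. Sum over $t$, and use that $\tau$ is uniform and independent of the rounds. Finally, $\mathbb E|R_t|\le k$ for every $t$. ∎

### 3.3 A small matching forces a drop in potential

For $Q\subseteq\mathcal F$, define
$$\Phi(Q)=\sum_{C\in U/Q}|C|\ln|C|.$$
Then $0\le\Phi(Q)\le N\ln N$.

**Lemma 6.** Suppose every cell of $U/Q$ is an interval in the order of $U$. Then, for every $R\subseteq\mathcal F$,
$$\Gamma(R)\le 2\,|U/(Q\cup R)|+\frac NB+\frac{\Phi(Q)-\Phi(Q\cup R)}{\ln B}.$$

*Proof.* We have $\Gamma(R)\le\Gamma(Q\cup R)$. The right side counts the intersecting pairs consisting of a block and a cell $C'$ of $U/(Q\cup R)$.

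Let $C$ be the cell of $U/Q$ containing $C'$, and put $\rho=|C|/|C'|\ge1$. The interval $C$ meets at most $|C|/B+2$ blocks. So the number of blocks meeting $C'$ is at most
$$\min\{|C'|,\ |C|/B+2\}\le2+|C'|\min\{1,\rho/B\}.$$
We claim that
$$\min\{1,\rho/B\}\le\frac1B+\frac{\ln\rho}{\ln B}.$$
This is clear if $\rho\ge B$. Otherwise $\rho=B^\theta$ with $\theta\in[0,1]$, and convexity gives $B^{\theta-1}\le(1-\theta)/B+\theta$.

Now sum over $C'$, using $\sum_{C'}|C'|\ln(|C|/|C'|)=\Phi(Q)-\Phi(Q\cup R)$. ∎

### 3.4 A constant number of sweeps suffices

**Proposition 7.** There is a constant $r_0$ with the following property. Let $Z\subseteq X$ have $z$ points, let $r_0\le r\le z^{1/d}$, and let $\mathcal F\subseteq\mathcal S$ have size $1\le f\le r^{2dV}$. One can compute a matching $M$ in $Z$ with
$$|M|\ge z/32\qquad\text{and}\qquad\mathbb E\,\kappa_{\mathcal F}(M)=O(z/r).$$
The expected time is:

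- **(a)** $O(r(z+f\log r))$ in the oracle model;
- **(b)** $O(z+f+\sum_{S\in\mathcal F}|S\cap Z|)$ if each point of $Z$ comes with the list of ranges of $\mathcal F$ containing it.

*Proof.* **Parameters.** Put $\gamma=(1-1/d)/2$ and
$$J=\lceil12/\gamma\rceil,\qquad k=\Big\lfloor\frac{r}{48J(96c)^{1/d}}\Big\rfloor,\qquad T=\lceil r\ln r\rceil,\qquad B=\Big\lfloor\frac z{2T}\Big\rfloor.$$
We have $z\ge r_0^d$ and $z/(2T)\ge z^{2\gamma}/(4\ln z)$. So for large $r_0$ we have $k\ge1$, $k=\Theta(r)$ and $B\ge z^\gamma\ge12$. Let $U$ consist of any $N=2TB$ points of $Z$. Then $z/2\le N\le z$.

**A trial.** Start with $Q_0=\emptyset$. For $j=1,\dots,J$:

1. Order $U$ so that each cell of $U/Q_{j-1}$ is an interval.
2. Run a fresh sweep on all of $U$, obtaining a matching $M^{(j)}$ and a sample $R^{(j)}$.
3. Set $Q_j=Q_{j-1}\cup R^{(j)}$.

The trial outputs the largest of its $J$ matchings, which we call $M$.

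**Size.** Since $\mathbb E|Q_J|\le Jk$, Markov's inequality gives $|Q_J|\le48Jk$ with probability at least $47/48$. By (H), for every $j$,
$$\mathbb E|U/Q_j|\le\frac N{48}+c(48Jk)^d\le\frac N{48}+\frac{r^d}{96}\le\frac N{24}.$$
Apply Lemmas 5(3) and 6 to each sweep, conditioned on the earlier sweeps. The potential differences telescope, so
$$\frac1J\sum_{j=1}^J\mathbb E\big[2|M^{(j)}|\big]\ge\frac N2-\frac N{12}-\frac NB-\frac{N\ln N}{J\ln B}\ge\frac N4.$$
Hence $\mathbb E|M|\ge N/8$. Since always $|M|\le N/4$, it follows that $\Pr[|M|\ge N/16]\ge1/3$.

**Crossings.** By Lemma 5(2) and $\ln f=O(\log r)$,
$$\mathbb E\,\kappa_{\mathcal F}(M)\le J(2B\ln f+DN/k)=O(z/r).$$

**Repetition and word size.** Call a trial *successful* if $|M|\ge N/16$ and no total weight ever exceeds
$$12Jf\cdot3^{\lceil2DT/k\rceil}=r^{O(1)}.$$
Weights only increase during a sweep. By Lemma 5(1), Markov's inequality and a union bound, the threshold is exceeded with probability at most $1/12$. So a trial succeeds with probability at least $1/4$.

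Repeat independent trials until one succeeds, abandoning a trial as soon as it exceeds the threshold. All weights then fit in $O(1)$ words. The output has at least $z/32$ edges. Repetition increases the expected crossing number and the expected time by a factor of at most $4$.

**Time in case (a).** Steps 1 and 4 of a round take $O(f)$ time. The cells of $Y_t/R_t$ are found by radix sorting the membership vectors, in expected time $O(Bk)$. A sweep thus takes expected time
$$O(T(f+Bk))=O(fr\log r+zr).$$
Ordering $U$ takes expected time $O(NJk)=O(zr)$. A trial has $J=O(1)$ sweeps.

**Time in case (b).** Ranges disjoint from $Y_t$ do not affect $Y_t/R_t$. In a round $t\ne\tau$, we therefore choose $Y_t$ first and toss the inclusion coins only for ranges that occur in the lists of its points. In round $\tau$ we toss all $f$ coins. This does not change the distribution of the output.

Standard partition refinement computes $Y_t/R_t$ in time linear in $B$ plus the total length of these lists. Step 4 scans two of the lists and updates $W$. The blocks are disjoint, so a whole sweep takes the claimed time. Partition refinement also orders $U$ within the same bound. ∎

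## 4. Proofs of Theorems 1 and 3

### 4.1 The path in the oracle model

Start with $X_0=X$. At stage $i$, put
$$n_i=|X_i|,\qquad r_i=r(n_i/n)^{1/d}\le n_i^{1/d}.$$
If $r_i$ is below the constant threshold of Proposition 7, join the points of $X_i$ by an arbitrary path and stop. In this case $n_i=O(n/r^d)=O(n/r)$.

Otherwise, sample $O(r_i\log r_i)$ points of $X_i$, as in (F3) for the family of symmetric differences. Radix sort the ranges by their traces on the sample. Let $\mathcal F_i$ contain one range for each trace. This takes $O(mr_i\log r_i)$ time. By (F1), $|\mathcal F_i|\le r_i^{2dV}$, provided the threshold is large enough.

Let $S'\in\mathcal F_i$ be the representative of $S$. The sample misses $S\triangle S'$, so (F3) gives
$$\mathbb E\max_{S\in\mathcal S}|(S\triangle S')\cap X_i|\le2n_i/r_i.$$
Apply Proposition 7(a) to $X_i$, $r_i$ and $\mathcal F_i$, obtaining a matching $E_i$. Because $E_i$ is a matching,
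$$\operatorname{cr}(E_i,S)\le\operatorname{cr}(E_i,S')+|(S\triangle S')\cap X_i|.$$
Thus, conditioned on the earlier stages, $\mathbb E\kappa_{\mathcal S}(E_i)=O(n_i/r_i)$. Obtain $X_{i+1}$ by deleting one endpoint of each edge of $E_i$.

The matchings and the final path together form a spanning tree. Since $n_i\le(31/32)^in$, its expected crossing number is at most
$$O(n/r)\sum_{i\ge0}(31/32)^{i(1-1/d)}=O(n/r).$$
The expected time is at most
$$O\big(r(n+m\log r)\big)\sum_{i\ge0}(31/32)^{i/d}=O\big(r(n+m\log r)\big).$$

List the vertices of the tree in depth-first preorder. This path shortcuts a walk that uses each tree edge twice. Its crossing number is therefore at most twice that of the tree.

### 4.2 The path from incidence lists

Let $\deg x$ be the number of ranges containing $x$, and let $I=\sum_x\deg x=\sum_S|S|$. Build the list of ranges containing each point, and sort the points by degree. This takes time $O(n+m+I)$.

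Use the same recursion, but at stage $i$ match only inside the set $Z_i$ of the $z_i=\lceil n_i/2\rceil$ points of $X_i$ with smallest degree. Use the parameter $z_i^{1/d}$, and stop when it falls below the threshold.

Let $\mathcal F_i$ contain one range for each distinct nonempty trace on $Z_i$. If there is none, any maximum matching of $Z_i$ will do. By (F1), $|\mathcal F_i|\le z_i^{2V}$, so Proposition 7(b) applies. We get $n_{i+1}\le(63/64)n_i$, and the expected crossing numbers of the stages sum to $O(n^{1-1/d})$.

The family $\mathcal F_i$ is found by partition refinement on the ranges meeting $Z_i$. Arrays indexed by ranges are allocated once, and only the entries used are cleared. Stage $i$ therefore takes expected time $O(n_i+\sum_{x\in Z_i}\deg x)$.

It remains to sum the degrees. Let $u_\ell$ be the number of points of $X$ with degree at least $\ell$. If $Z_i$ contains such a point, then every point of $X_i\setminus Z_i$ also has degree at least $\ell$, so $n_i\le2u_\ell$. By the geometric decrease of $n_i$,
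$$\sum_i\sum_{x\in Z_i}\deg x\le\sum_{\ell\ge1}\ \sum_{i:\,n_i\le2u_\ell}n_i\le128\sum_{\ell\ge1}u_\ell=128I.$$
The total expected time is $O(n+m+I)$.

### 4.3 The coloring

Let $M$ consist of alternate edges of the path. As in [MWW93], give the endpoints $x_e,y_e$ of each edge $e$ the colors $\xi_e,-\xi_e$, where the $\xi_e$ are independent uniform signs. Color a leftover point arbitrarily. The next lemma completes the proofs of Theorems 1 and 3.

**Lemma 8.** Let $2\le r\le n$. If a random perfect matching $M$ has expected crossing number $O(n/r)$, then this coloring has expected discrepancy $O(\sqrt{(n/r)\log\min\{r,m\}})$.

*Proof.* Fix $M$, and let $\kappa$ be its crossing number. Define $v_S(e)=1_S(x_e)-1_S(y_e)$. Then
$$|\chi(S)|\le1+|\langle\xi,v_S\rangle|,\qquad\|v_S\|^2\le\kappa,\qquad\|v_S-v_{S'}\|^2\le2|S\triangle S'|.$$
Using $\mathcal N(u)\le m$ in (F5) bounds the expected discrepancy by $O(1+\sqrt{\kappa\log m})$.

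By (F4), we also have $\ln(2\mathcal N(u))=O(\ln(en/u^2))$ for $0<u\le\sqrt n$. The Cauchy–Schwarz inequality gives
$$\int_0^{\sqrt\kappa}\sqrt{\ln(en/u^2)}\,du\le\sqrt{\kappa\ln(e^3n/\kappa)}.$$
So the expected discrepancy is also $O(1+\sqrt{\kappa\ln(e^3n/\kappa)})$. Both bounds are concave and increasing for $\kappa\in[0,n]$. Jensen's inequality finishes the proof. ∎

## 5. Proof of Theorem 2

**Proposition 9.** Let $t$ be a sufficiently large integer and put $\lambda=\log_2t$. Let $m\ge t$, and let $n=ts$ for an integer $s\ge100\lambda$. Put
$$q=10^{-6}\,t\max\{n,m\lambda\}.$$
There is a distribution on systems of $m$ pairwise disjoint ranges on $n$ points with the following property. Every deterministic algorithm making at most $q$ queries outputs a coloring of discrepancy at least $\sqrt{s\lambda}/64$ with probability at least $0.9$.

*Proof.* We choose a random map $g:X\to\{1,\dots,m\}\cup\{\bot\}$, specified below. Independently, we choose independent fair bits $b(x)$ for $x\in X$. The ranges are
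$$S_i=\{x:g(x)=i,\ b(x)=1\}.$$
When the algorithm stops, call a point $x$ *free* if $g(x)\ne\bot$ and the query "$x\in S_{g(x)}$?" was never made. Call an index $i$ *rich* if at least $s/4$ free points have $g(x)=i$. All $o(1)$ terms refer to $t\to\infty$.

**Step 1: $\sqrt t$ rich indices force large discrepancy.** Condition on $g$ and on the transcript of queries and answers. This fixes the coloring. The bits of the free points remain independent and fair. For each rich $i$, therefore,
$$\chi(S_i)=a_i+\tfrac12H_i,$$
where $a_i$ is fixed and $H_i$ is a sum of $u\ge s/4$ independent uniform signs. The variables $H_i$ are independent.

A sum $H$ of $v$ independent signs satisfies $\mathbb EH^2=v$ and $\mathbb EH^4\le3v^2$. The Paley–Zygmund inequality and symmetry give
$$\Pr[H\ge\sqrt v/2]\ge3/32>1/16.$$
Split the $u$ signs of $H_i$ into $h=\lfloor\lambda/16\rfloor\ge\lambda/32$ parts, each of size at least $u/(2h)$. Applying the last bound to every part gives
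$$\Pr\big[H_i\ge\sqrt{uh/8}\big]\ge16^{-h}\ge t^{-1/4}.$$
The same bound holds for $-H_i$. Choosing the direction that agrees with the sign of $a_i$, we get $|\chi(S_i)|\ge\sqrt{s\lambda}/64$ with probability at least $t^{-1/4}$.

If there are at least $\sqrt t$ rich indices, this occurs for one of them with probability at least $1-\exp(-t^{1/4})$. It now suffices to choose $g$ so that there are at least $\sqrt t$ rich indices with probability at least $0.96-o(1)$.

**Step 2: the case $n\ge m\lambda$.** Choose the values $g(x)$ independently and uniformly from $\{1,\dots,t\}$.

Fix $x$, and condition on $b$ and on all values $g(y)$ with $y\ne x$. Until the algorithm asks "$x\in S_{g(x)}$?", it behaves as if every query about $x$ were answered no. That hypothetical run does not depend on $g(x)$. So the probability that this question is among the first $\lfloor t/400\rfloor$ queries about $x$ is at most $1/400$.

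At most $400q/t\le n/400$ points receive more than $t/400$ queries. Hence the expected number of non-free points is at most $n/200$. By Markov's inequality, there are at most $n/8$ of them with probability at least $0.96$.

By Chernoff's bound, all sets $g^{-1}(i)$ with $i\le t$ have size at least $s/2$, except with probability $te^{-s/8}=o(1)$. Suppose both events hold. At most $(n/8)/(s/4)=t/2$ of these sets contain more than $s/4$ non-free points. So at least $t/2\ge\sqrt t$ indices are rich.

**Step 3: the case $n<m\lambda$.** Split $X$ into fixed groups $G_1,\dots,G_t$ of size $s$. Independently for each $j$, let $\sigma_j=\bot$ with probability $1/2$, and otherwise let $\sigma_j$ be uniform in $\{1,\dots,m\}$. Set $g=\sigma_j$ on $G_j$.

Call a group *quiet* if its points receive at most $6q/t$ queries in total and all of them are answered no. With probability $1-o(1)$, at least $t/3$ groups have $\sigma_j=\bot$. At most $t/6$ groups receive more than $6q/t$ queries. So with probability $1-o(1)$, at least $t/6$ groups are quiet.

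Quietness depends only on the transcript. Condition on a transcript with at least $t/6$ quiet groups. The transcript imposes a separate constraint on each of the independent pairs $(\sigma_j,b|_{G_j})$. The $\sigma_j$ therefore remain independent.

Let $q_{ij}$ be the number of points of $G_j$ tested for membership in $S_i$. For a quiet group $G_j$, Bayes' rule gives
$$\Pr[\sigma_j=i\mid\text{transcript}]=\frac{2^{-q_{ij}}/(2m)}{\frac12+\sum_{i'}2^{-q_{i'j}}/(2m)}\ge\frac{2^{-q_{ij}}}{2m}.$$
At least $m/2$ indices $i$ satisfy $q_{ij}\le12q/(mt)\le\lambda/4$. If $\sigma_j$ is such an index, then that index is rich, because $s-\lambda/4\ge s/4$.

Reveal the values $\sigma_j$ of the quiet groups one at a time. Suppose fewer than $\sqrt t\le m/4$ distinct rich indices have been found so far. Then the next group supplies a new one with conditional probability at least
$$\frac m4\cdot\frac{t^{-1/4}}{2m}=\frac{t^{-1/4}}8.$$
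A binomial variable with $\lceil t/6\rceil$ trials and this success probability has mean at least $t^{3/4}/48$. It is at least $\sqrt t$ with probability $1-o(1)$. Hence we find $\sqrt t$ rich indices with probability $1-o(1)$. ∎

*Proof of Theorem 2.* Choose a constant $K>\max\{1,2(80A)^2\}$. Put $t=\lfloor r/K\rfloor$ and $s=\lfloor n/t\rfloor$. For large $r_1$ we have
$$s\ge\frac{Kn}{2r}\ge\frac{r^{d-1}}2\ge100\lambda\qquad\text{and}\qquad\lambda\ge\ln r.$$
Apply Proposition 9 to $ts\ge n/2$ of the points, and put the remaining points in no range.

Suppose a randomized algorithm makes at most $q/10$ queries in expectation on every input. It then exceeds $q$ queries with probability at most $0.1$. Truncate it at $q$ queries and apply the proposition to each setting of its random bits. It follows that, on the random input, the original algorithm has discrepancy at least $\sqrt{s\lambda}/64$ with probability at least $0.8$. So on some input its expected discrepancy is at least
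$$\sqrt{s\lambda}/80>A\sqrt{(n/r)\ln r},$$
a contradiction. Since $q=\Omega_A(r(n+m\ln r))$, the claim for colorings follows.

By Lemma 8, a perfect matching or spanning path with expected crossing number at most $An/r$ gives a coloring with expected discrepancy $O_A(\sqrt{(n/r)\ln r})$. This needs no further queries, so the remaining claims follow. ∎

**Remark (distinct ranges).** Suppose $m\le\binom{\lfloor n/2\rfloor}{\ell}$ for a constant $\ell$. Build the hard instance on half of the points, and add to the ranges fixed, distinct $\ell$-subsets of the other half. Queries about the added points reveal nothing, and each discrepancy changes by at most $\ell$. The ranges are now distinct and satisfy (H) with $c=\ell+2$. The lower bound therefore also holds for such systems.

## 6. An application to approximations

For a multiset $P$ of points of $X$, define its *error* as
$$\max_{S\in\mathcal S}\left|\frac{|P\cap S|}{|P|}-\frac{|S|}n\right|.$$
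The freedom to choose $r$ in Theorem 1 speeds up the halving method of [MWW93].

**Corollary 10.** Assume (H). Let $0<\varepsilon\le1/2$ and $\rho=(\varepsilon^{-2}\ln(1/\varepsilon))^{1/(d+1)}$. In the oracle model, a multiset of size $O(\rho^d)$ with expected error $O(\varepsilon)$ can be computed in expected time
$$O\big(\varepsilon^{-2}\log^5(1/\varepsilon)+m\rho\log(1/\varepsilon)\big).$$

*Proof.* Put $s=\lceil(8\rho)^d\rceil$, and let $L\ge0$ be the least integer with $2^Ls\ge\varepsilon^{-2}$. A uniform sample of $2^Ls$ points has expected error $O(\varepsilon)$ [Ver18, Theorem 8.3.23]. Treating repeated points as distinct preserves (H).

For $i=L,\dots,1$, color the current $2^is$ points using Theorem 1 with parameter
$$r_i=\max\{2,\ \rho(i+1)^32^{-i}\}\le8\rho,$$
and keep one color class. The coloring of Section 4.3 is balanced, so exactly half of the points remain. The error increases by at most the discrepancy divided by $2^is$. In expectation this is
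$$O\Big(\sqrt{\frac{\log r_i}{r_i2^is}}\Big)=O\big(\varepsilon(i+1)^{-3/2}\big).$$
These increments sum to $O(\varepsilon)$. Since $L=O(\log(1/\varepsilon))$, summing the costs $O(r_i(2^is+m\log r_i))$ gives the stated time. ∎
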